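\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Characterization of entropy-bounded solutions]{A characterization of entropy-bounded solutions to the one-dimensional heat conductive compressible Navier--Stokes equations with far field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which initial data with far field vacuum give rise to a solution with bounded entropy of the one-dimensional heat conductive compressible Navier--Stokes equations. Such a solution exists if and only if the initial entropy is bounded, $\rho_0^{-1/2}$ is comparable to a Lipschitz function, and the mean oscillation of the initial velocity on intervals shorter than $\rho_0^{-1/2}$ is at most a constant times the local sound speed. The solution is then unique and global. No smoothness, smallness or compatibility condition is imposed, and both the mass and the energy may be infinite. Necessity follows from a truncated entropy inequality. Sufficiency rests on a Carleson type estimate for the viscous heating, and on local energy and virial inequalities on intervals whose endpoints are chosen according to the solution.
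\end{abstract}

\maketitle

\section{Introduction}
\subsection{The equations and earlier work}
A viscous and heat conductive ideal gas on the line is described by
\begin{gather*}
\rho_t+(\rho u)_x=0,\qquad \rho(u_t+uu_x)+p_x=\mu u_{xx},\\
c_v\rho(\theta_t+u\theta_x)+pu_x=\kappa\theta_{xx}+\mu u_x^2 .
\end{gather*}
Here $\rho,u,\theta$ are the density, velocity and temperature, $p=R\rho\theta$, and $\mu,\kappa,R,c_v$ are positive constants. Put $\gamma=1+R/c_v$. Up to an additive constant, the specific entropy is $s=c_v\log(\theta/\rho^{\gamma-1})$.

For densities bounded away from zero, global well-posedness with large data goes back to Kazhikhov--Shelukhin \cite{KS} and Kazhikhov \cite{K}. Rough data were treated in \cite{ZA,JZ,CHHN}, among other works. Near vacuum the entropy is the difference of two large logarithms, and the usual solution spaces do not control it. For an isolated mass surrounded by vacuum, the blowup theorems of Xin \cite{X} and Xin--Yan \cite{XY} exclude global smooth solutions with bounded entropy.

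Li and Xin discovered that the entropy can stay bounded when the vacuum lies at infinity, first for $\kappa=0$ \cite{LX1} and then for $\kappa>0$ \cite{LX2}. In \cite{LX2} they constructed global strong solutions, and propagated bounds on the entropy, for Sobolev data of finite energy such that
\begin{gather}
\rho_0\in L^1,\qquad |\rho_0'|\le C\rho_0^{3/2},\qquad |\rho_0''|\le C\rho_0^2,\label{LXa}\\
\rho_0^{\frac{1-\gamma}2}u_0,\quad \rho_0^{1-\frac\gamma2}\theta_0,\quad \rho_0^{-\frac\gamma2}(\mu u_0'-R\rho_0\theta_0)\in L^2.\label{LXb}
\end{gather}
A three-dimensional counterpart, valid as long as a strong solution exists, is in \cite{LX3}. In the opposite direction, they proved in \cite{LX4} that the entropy is immediately unbounded if $|\rho_0'|+|\rho_0''|\le C\rho_0$ and $\rho_0\le C\langle x\rangle^{-\ell}$ for some $\ell>2$, where $\langle x\rangle=(1+x^2)^{1/2}$. Thus $2$ is the critical exponent among power laws.

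These results leave three questions open. Which densities, beyond power laws, admit entropy-bounded solutions? What is really required of the velocity? Do such solutions exist globally when the mass or the energy is infinite? We answer all three.

\subsection{Main results and ideas of the proofs}
We use the Lagrangian formulation of \cite{LX2}. Let $y$ be the initial position of a particle, $J$ the Jacobian of the flow map, and $v,\vartheta$ the velocity and temperature of the particle. Its density is $\varrho_0/J$, where $\varrho_0=\rho_0$, and the system reads
\begin{align}
J_t&=v_y,\label{eJ}\\
\varrho_0v_t&=G_y,\qquad G:=\mu\frac{v_y}J-p,\quad p=\frac{R\varrho_0\vartheta}J,\label{ev}\\
c_v\varrho_0\vartheta_t&=\kappa\Big(\frac{\vartheta_y}J\Big)_y+Gv_y,\label{et}
\end{align}
with
\begin{equation}\label{ic}
(J,v,\vartheta)|_{t=0}=(1,v_0,\vartheta_0).
\end{equation}
The entropy is $s=c_v\log(\vartheta J^{\gamma-1}\varrho_0^{1-\gamma})$. Our standing assumption is
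\begin{equation}\tag{H}
0<\varrho_0\in L^\infty(\R),\qquad v_0\in L^2_\loc(\R),\qquad \vartheta_0\ge0\text{ is measurable}.
\end{equation}
Inequalities between measurable functions are meant almost everywhere. We write $(f)_I$ for the mean of $f$ over an interval $I$, and $kI$ for the concentric interval of length $k|I|$. The notation $f\approx g$ means that $f/g$ lies between two positive constants.

\begin{definition}\label{def}
A solution on $[0,T]$ is a triple $(J,v,\vartheta)$ with $J>0$, $\vartheta\ge0$,
\begin{gather*}
J,\ J^{-1},\ \varrho_0\vartheta\in L^\infty(\R\times(0,T)),\qquad v,\vartheta\in L^2(0,T;H^1_\loc),\\
J,\ \sqrt{\varrho_0}v,\ \sqrt{\varrho_0}\vartheta\in C([0,T];L^2_\loc),
\end{gather*}
which satisfies \eqref{eJ}--\eqref{et} in distributions, and \eqref{ic}. It is entropy-bounded if $s\in L^\infty(\R\times(0,T))$. A global solution is a solution on $[0,T]$ for every $T$.
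\end{definition}

The global strong solutions of \cite{LX2} belong to this class. We consider the following conditions, in which $K\ge1$ is some constant and $b\in\R$:
\begin{gather}
\varrho_0(y)^{-\frac12}\le K\big(\varrho_0(y')^{-\frac12}+|y-y'|\big)\quad\text{for a.e. }y,y',\tag{D}\\
K^{-1}\varrho_0^{\gamma-1}\le\vartheta_0\le K\varrho_0^{\gamma-1},\tag{T}\\
\big(|v_0-(v_0)_I|^2\big)_I\le K\esssup_I\varrho_0^{\,b}\quad\text{whenever }|I|^2\esssup_I\varrho_0\le1.\tag{V$_b$}
\end{gather}
Condition (D) says that $\varrho_0^{-1/2}$ is comparable to a Lipschitz function, see \eqref{r}. Condition (T) says that the initial entropy is bounded. Condition (V$_{\gamma-1}$) is a BMO bound for the velocity, measured in units of the sound speed, on intervals up to the distance over which heat diffuses in unit time.

\begin{theorem}\label{main}
Assume (H) and $\varrho_0(y)\to0$ as $|y|\to\infty$. The following are equivalent.

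(a) For some $T>0$ there is an entropy-bounded solution on $[0,T]$.

(b) There is a global solution, entropy-bounded on every $[0,T]$.

(c) Conditions (D), (T) and (V$_{\gamma-1}$) hold.

\noindent In this case the solution is unique. The equivalence of (a) and (c), and the uniqueness, hold under (H) alone.
\end{theorem}

To prove that (a) implies (c), we test \eqref{et} with a truncation of $1/\vartheta$, in the spirit of Moser's logarithmic estimate \cite{Mo}. The truncation makes the dense part of the gas invisible. It shows that the temperature, and hence the density, cannot drop much within one diffusion length. The same inequality bounds the viscous dissipation at all small scales, which forces (V$_{\gamma-1}$).

The converse is a consequence of the next two theorems.

\begin{theorem}\label{wp}
Assume (H) and (D). Then there is at most one solution on any $[0,T]$. Suppose also that $\vartheta_0\le K\varrho_0^{\,b}$ and (V$_b$) hold for some $b>-1$. Then there is $T^*\in(0,\infty]$ such that, for every $T<T^*$, a solution exists on $[0,T]$ and satisfies $\vartheta\le C_T\varrho_0^{\,b}$. If $\varrho_0(y)\to0$ as $|y|\to\infty$, then $T^*=\infty$.
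\end{theorem}

For the local theory, a change of variable makes \eqref{ev}--\eqref{et} uniformly parabolic with measurable coefficients. The main point is that the heat potential of $v_y^2$ is bounded when $v_0$ has bounded mean oscillation. This is a variant of the Carleson measure description of BMO \cite{FS}. Using the time primitive of $G$ to control $J$ is classical, see \cite{KS,ZA}.

For global existence, the arguments of \cite{LX2,LX4} bound $J$ from below in terms of the total mass and energy, which may both be infinite here. We estimate averages of the energy over long intervals instead, as was done for incompressible flows in \cite{BKT}. The difficulty is that the energy flux is superlinear and contains $1/J$. We show that most particles keep $J$ comparable to $1$ and have no large void next to them, for all times under consideration. At these particles the flux is controlled by the dissipation, and we use them as endpoints. The remaining terms with $1/J$ are absorbed by a virial identity.

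\begin{theorem}\label{one}
Assume (H) and (D), and let $(J,v,\vartheta)$ be a solution on $[0,T]$.

(i) If the entropy is initially bounded below, it is bounded below on $\R\times(0,T)$.

(ii) If the entropy is initially bounded above and (V$_{\gamma-1}$) holds, it is bounded above on $\R\times(0,T)$.
\end{theorem}

\begin{remark}
Theorem \ref{one} contains Theorems 1.2 and 1.3 of \cite{LX2}. The second condition in \eqref{LXa} gives (D), and the third is not needed. Under (D), each of
\[
\varrho_0^{-\gamma/2}v_0'\in L^2,\qquad |v_0'|\le C\varrho_0^{\gamma/2},\qquad |v_0|\le C\varrho_0^{(\gamma-1)/2}
\]
implies (V$_{\gamma-1}$), and the first follows from \eqref{LXb}.

For example, let $\varrho_0=\langle y\rangle^{-\ell}$ with $\ell>0$, $\vartheta_0=\varrho_0^{\gamma-1}$, and $v_0=\langle y\rangle^k$ with $k\neq0$. A global entropy-bounded solution exists if and only if $\ell\le2$ and $k\le1-\gamma\ell/2$. Conditions \eqref{LXa}--\eqref{LXb} require $1<\ell\le2$ and $k<-\frac12-\frac{(\gamma-1)\ell}2$.
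\end{remark}

\begin{remark}
Condition (D) implies $\varrho_0\ge c\langle y\rangle^{-2}$. This recovers the unboundedness theorem of \cite{LX4} and extends it to borderline densities such as $\langle y\rangle^{-2}/\log(2+y^2)$.

However, no bound on the rate of decay can replace (D). The density
\[
\varrho_0=\langle y\rangle^{-2}+\langle y\rangle^{-3/2}\sin^2y
\]
lies between $\langle y\rangle^{-2}$ and $2\langle y\rangle^{-3/2}$, but violates (D) at $y=n\pi$, $y'=n\pi+\pi/2$. It admits no entropy-bounded solution, even with $v_0=0$ and $\vartheta_0=\varrho_0^{\gamma-1}$. So the two-sided power bounds proposed in Remark 1.2(ii) of the arXiv version of \cite{LX2} are not sufficient.
\end{remark}

\begin{remark}
The decay of $\varrho_0$ cannot simply be dropped in (b). The data $\varrho_0=\vartheta_0=1$, $v_0=-y$ satisfy (c), and the solution has $v=-y$, $\vartheta=\vartheta(t)$ and $J=1-t$.
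\end{remark}

Section \ref{snec} proves necessity. Section \ref{slin} contains the linear estimates. Theorem \ref{wp} is proved in Sections \ref{sloc} and \ref{sglo}, and Theorems \ref{one} and \ref{main} in Section \ref{sent}. The letters $c,C$ denote positive constants that may change from line to line. Chain rules in time for weak solutions are justified by Steklov averaging, which we do not mention again.

\section{Necessary conditions for bounded entropy}\label{snec}
\subsection{A truncated entropy inequality}
For $\eps>0$ and $0<k\le\infty$, set
\[
\vartheta^{k,\eps}=\min\{\vartheta,k\}+\eps,\qquad \psi(\vartheta)=\Big(\frac1{\vartheta+\eps}-\frac1{k+\eps}\Big)_+ .
\]

\begin{lemma}\label{lent}
Let $(J,v,\vartheta)$ be a solution on $[0,T]$. For every compactly supported Lipschitz function $\phi(y)$ and every $t\le T$,
\begin{multline}\label{ent}
\int_0^t\!\!\int\phi^2\big(|\partial_y\log\vartheta^{k,\eps}|^2+\psi(\vartheta)v_y^2\big)\\
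\le C\int\varrho_0\phi^2\Big|\log\frac{\vartheta^{k,\eps}(t)}{\vartheta_0^{k,\eps}}\Big|
+C\int_0^t\!\!\int\big(\varrho_0\phi^21_{\{\vartheta<k\}}+|\phi'|^2\big),
\end{multline}
where $C$ depends only on the physical constants and the bounds for $J,J^{-1},p$.
\end{lemma}

\begin{proof}
Let $B'=\psi$. Testing \eqref{et} with $\psi(\vartheta)\phi^2$ gives
\begin{multline*}
\int_0^t\!\!\int\phi^2\Big(\frac\kappa J|\partial_y\log\vartheta^{k,\eps}|^2+\psi Gv_y\Big)\\
=c_v\int\varrho_0\phi^2\big(B(\vartheta(t))-B(\vartheta_0)\big)+2\kappa\int_0^t\!\!\int\frac{\psi\vartheta_y}J\phi\phi' .
\end{multline*}
Now use $0\le\psi\le1_{\{\vartheta<k\}}/(\vartheta+\eps)$, the bound $Gv_y\ge\frac{\mu v_y^2}{2J}-\frac R{2\mu}p\varrho_0\vartheta$, and the Cauchy inequality.
\end{proof}

\subsection{The conditions on the density and the temperature}
\begin{proposition}\label{pD}
If an entropy-bounded solution exists on $[0,T]$, then (T) and (D) hold.
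\end{proposition}

\begin{proof}
Since $s$ and $\log J$ are bounded, $\vartheta\approx\varrho_0^{\gamma-1}$. By continuity in time this holds for every $t\in[0,T]$, which gives (T).

Let $I$ be any interval, of length $\ell$. Apply \eqref{ent} with $t=T$, $k=\ell^{-2(\gamma-1)}$, and $\phi$ equal to $1$ on $I$, supported in $\overline{3I}$, with $|\phi'|\le1/\ell$. The logarithm on the right is bounded. It vanishes unless $\vartheta(T)<k$ or $\vartheta_0<k$. Wherever $\vartheta<k$ at some time, $\varrho_0\le C\ell^{-2}$. Hence the right side is at most $C/\ell$, with $C$ independent of $I$ and $\eps$.

It follows that, at some time, the oscillation of $\log\vartheta^{k,\eps}$ over $I$ is at most $C$. The same is then true of $\log(\min\{\varrho_0^{\gamma-1},k\}+\eps)$. Letting $\eps\to0$, we obtain
\[
\varrho_0(y)^{-\frac12}\le C\max\{\varrho_0(y')^{-\frac12},|I|\}\quad\text{for a.e. }y,y'\in I .
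\]
Using all intervals with rational endpoints gives (D).
\end{proof}

Whenever (D) holds, we set $r(y)=\essinf_{y'}\big(\varrho_0(y')^{-1/2}+|y-y'|\big)$. Then
\begin{equation}\label{r}
|r'|\le1,\qquad r\ge\|\varrho_0\|_\infty^{-1/2},\qquad K^{-2}\le m:=\varrho_0r^2\le1 .
\end{equation}
Conversely, (D) clearly holds if $\varrho_0^{-1/2}$ is comparable to a Lipschitz function.

Call an interval $I$ \emph{$\delta$-short} if $|I|\le\delta\inf_Ir$. On such an interval $r$ varies by a factor of at most $1+\delta$. The intervals allowed in (V$_b$) are $K$-short and include all $1$-short ones. Moreover, a $\delta'$-short interval is the union of a chain of at most $C(\delta,\delta')$ $\delta$-short intervals of equal length, each overlapping the next by half. Comparing the means along the chain shows that, for any fixed $\delta>0$, (V$_b$) is equivalent to
\begin{equation}\label{Vr}
\big(|v_0-(v_0)_I|^2\big)_I\le C\inf_Ir^{-2b}\quad\text{for all $\delta$-short }I.
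\end{equation}

\subsection{The condition on the velocity}
\begin{proposition}\label{pV}
If an entropy-bounded solution exists on $[0,T]$, then (V$_{\gamma-1}$) holds.
\end{proposition}

\begin{proof}
Let $I=(y_0-\sigma,y_0+\sigma)$ with $\sigma\le r_0/10$, where $r_0=r(y_0)$. Put $\eps=r_0^{-2(\gamma-1)}$ and $t_1=\min\{T,1\}\sigma^2/r_0^2$. On $3I$ we have $\varrho_0\approx r_0^{-2}$, $\vartheta\approx\eps$ and $p^2\le Cp\le C\eps r_0^{-2}$. Apply \eqref{ent} with $k=\infty$, $t=t_1$ and a cut-off between $2I$ and $3I$. This gives
\begin{equation}\label{diss}
\int_0^{t_1}\!\!\int_{2I}(v_y^2+G^2)\le C\eps\sigma r_0^{-2}.
\end{equation}

Let $\chi$ be a cut-off between $I$ and $2I$ with $|\chi'|\le1/\sigma$. Let $c(t)$ be the mean of $v(t)$ with respect to $\varrho_0\chi^2dy$, and put $V(t)=\int\varrho_0\chi^2(v-c(t))^2$. By \eqref{ev}, $V'=-2\int G\,(\chi^2(v-c))_y$. Since $\|v-c\|_{L^2(2I)}\le4\sigma\|v_y\|_{L^2(2I)}$,
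\[
|V'|\le C\int_{2I}(v_y^2+G^2),\qquad V\le C\sigma^2r_0^{-2}\int_{2I}v_y^2 .
\]
Thus $V(0)\le t_1^{-1}\int_0^{t_1}V+\int_0^{t_1}|V'|\le C\eps\sigma r_0^{-2}$ by \eqref{diss}. Hence $\int_I|v_0-c(0)|^2\le C\eps\sigma$, which proves \eqref{Vr} with $b=\gamma-1$ and $\delta=1/5$.
\end{proof}

\section{Linear estimates}\label{slin}
\subsection{Reduction to a uniformly parabolic system}
From now on (D) is assumed. Put
\[
z=\int_0^y\varrho_0r\,dy',\qquad \omega=\frac1r,\qquad a=\frac mJ .
\]
Since $r\le r(0)+|y|$, the map $y\mapsto z$ is a locally bi-Lipschitz bijection of $\R$. We have $\partial_y=m\omega\partial_z$ and $|\omega_z|\le K^2\omega$. Define
\[
\mathcal L_Au=u_t-\omega^{-1}(\omega Au_z)_z .
\]
The system \eqref{eJ}--\eqref{et} becomes
\begin{equation}\label{sys}
(\log a)_t=-\omega av_z,\qquad \mathcal L_{\mu a}v=\omega^{-1}(\omega f)_z,\qquad \mathcal L_{\kappa a/c_v}\vartheta=S,
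\end{equation}
where
\begin{equation}\label{fS}
f=-Ra\omega\vartheta,\qquad G=\omega(\mu av_z+f),\qquad S=c_v^{-1}(\mu av_z+f)v_z .
\end{equation}

In Sections \ref{slin} and \ref{sloc}, all functions and means refer to the variable $z$. A \emph{weight} is a positive function $h(z)$ with $|h_z|\le Lh$ for some $L$. Powers of $r$ are weights. We set
\[
\|u\|_{q,h}=\sup_{j\in\R}\frac{\|u\|_{L^q((j-1,j+1)\times(0,T))}}{h(j)},
\]
and use the same notation for functions of $z$ alone. We also set
\[
[u]_h=\sup_{j\in\R,\ 0<\sigma\le1}\frac{\big(|u-(u)_I|^2\big)_I^{1/2}}{h(j)},\qquad I=(j-\sigma,j+\sigma).
\]
An interval of $z$-length at most $2$ is $C(K)$-short, and on it $dz/dy$ is comparable to a constant. So \eqref{Vr} shows that (V$_b$) implies $[v_0]_h<\infty$ for $h=r^{-b}$.

We call $u$ \emph{tempered in $L^q$} if $\|u\|_{q,h}<\infty$ for some weight $h$.

\subsection{Equations with measurable coefficients}
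Let $T\le1$, and let $A(z,t)$ be measurable with $\lambda^{-1}\le A\le\lambda$. Consider
\begin{equation}\label{lin}
\mathcal L_Au=\omega^{-1}(\omega f)_z+S,\qquad u(0)=u_0,
\end{equation}
for general $f$ and $S$. Solutions belong to $C([0,T];L^2_\loc)\cap L^2(0,T;H^1_\loc)$. They are called tempered if $u$ and $u_z$ are tempered in $L^2$. Constants in this section depend only on $\lambda,K,L$.

Equation \eqref{lin} can be written as $u_t=(Au_z+f)_z+\frac{\omega_z}\omega(Au_z+f)+S$, so two classical results apply. First, by \cite[Theorems 7 and 10]{A}, $\mathcal L_A$ and its adjoint have a common fundamental solution $\Gamma$, and
\begin{equation}\label{gauss}
\frac{c}{\sqrt{t-\tau}}e^{-C\frac{(z-\zeta)^2}{t-\tau}}\le\Gamma(z,t;\zeta,\tau)\le\frac C{\sqrt{t-\tau}}e^{-c\frac{(z-\zeta)^2}{t-\tau}} .
\end{equation}
Second, let $Q_\sigma(z_0,t_0)=(z_0-\sigma,z_0+\sigma)\times(t_0-\sigma^2,t_0)$, and fix $q=7/2$. By \cite[Theorems 2 and 4]{AS}, see also \cite[Chapter III]{LSU}, there is $\alpha\in(0,1/7]$ such that solutions in $Q_\rho$ with $S=0$ and $\rho\le1$ satisfy
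\begin{equation}\label{hold}
\osc_{Q_\sigma}u\le C\Big(\frac\sigma\rho\Big)^\alpha\Big(\rho^{-3/2}\|u\|_{L^2(Q_\rho)}+\rho^{1/7}\|f\|_{L^q(Q_\rho)}\Big),\qquad\sigma\le\frac\rho2 .
\end{equation}
We write $\Gamma u_0=\int\Gamma(z,t;\zeta,0)u_0(\zeta)\,d\zeta$ and $\Gamma*S=\int_0^t\!\int\Gamma S\,d\zeta d\tau$.

\begin{lemma}\label{llin}
Let $h$ be a weight.

(i) If the right side below is finite, then \eqref{lin} has a unique tempered solution, and
\[
\sup_t\|u(t)\|_{2,h}+\|u_z\|_{2,h}\le C\big(\|u_0\|_{2,h}+\|f\|_{2,h}+\|S\|_{2,h}\big).
\]

(ii) If $f=0$, $u_0$ is tempered in $L^2$ and $S$ is tempered in $L^1$, then every tempered solution equals $\Gamma u_0+\Gamma*S$.

(iii) If $f=0$, $|u_0|+\Gamma*|S|\le h$ and $\|S\|_{1,h}\le1$, then $u=\Gamma u_0+\Gamma*S$ is a solution, and $\|u\|_{\infty,h}+\|u_z\|_{2,h}\le C$.
\end{lemma}

\begin{proof}
(i) Testing with $\omega ue^{-k|z-j|}$, for $k$ large, gives the estimate and uniqueness. Existence follows by exhausting $\R$ with bounded intervals.

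(ii) Test with the solution of the backward adjoint problem with zero final value and a smooth compactly supported source. It is bounded and decays faster than any exponential by \eqref{gauss}. By the Caccioppoli inequality its derivative has the same decay in $L^2$, so it is an admissible test function.

(iii) Let $u_n$ be the solution with source $S_n=S1_{\{|S|\le nh\}}$. By (i), (ii) and \eqref{gauss}, $|u_n|\le Ch$. In the energy estimate we bound $|S_nu_n|$ by $C|S_n|h$, which gives $\|\partial_zu_n\|_{2,h}\le C$. The same estimate for differences shows that $u_n$ converges in $C([0,T];L^2_\loc)\cap L^2(0,T;H^1_\loc)$.
\end{proof}

\subsection{An estimate on the viscous heating}
\begin{proposition}\label{pheat}
Let $B:=[v_0]_h+\|f\|_{q,h}<\infty$. Then \eqref{lin}, with $S=0$ and initial value $v_0$, has a unique tempered solution $v$, and
\begin{equation}\label{h1}
\|v_z\|_{2,h}+\sup_t\big(\|v(t)-v_0\|_{2,h}+[v(t)]_h\big)\le CB .
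\end{equation}
Moreover, for every kernel $\Gamma\geq0$ that obeys the upper bound in \eqref{gauss},
\begin{equation}\label{h2}
\Gamma*(v_z^2+f^2)\le CB^2h^2 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $z_0$ and $0<\rho\le1$. Put $h_0=h(z_0)$, let $I_i$ be the interval with center $z_0+i\rho$ and radius $\rho$, and let $c_0=(v_0)_{I_0}$. Comparing the means over consecutive intervals gives
\[
\int_{I_i}|v_0-c_0|^2\le C\rho(1+|i|)^2e^{2L|i|}h_0^2B^2 .
\]
In particular $v_0$ is tempered, so $v$ exists by Lemma \ref{llin}(i). By the H\"older inequality, for $\sigma\le1$,
\begin{equation}\label{fq}
\iint_{Q_\sigma(z_0,t_0)\cap\{0<t<T\}}f^2\le C\sigma^{9/7}h_0^2B^2 .
\end{equation}
Test the equation with $\omega(v-c_0)e^{-k|z-z_0|/\rho}$, for a large fixed $k$. The Gronwall inequality, up to the time $t_\rho=\min\{\rho^2,T\}$, gives
\begin{equation}\label{carl}
\sup_{t\le t_\rho}\int_{I_0}|v-c_0|^2+\int_0^{t_\rho}\!\!\int_{I_0}v_z^2\le C\rho h_0^2B^2 .
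\end{equation}
With $\rho=1$, this bounds the first two terms in \eqref{h1}.

Now let $0<t\le T$ and take $\rho=\sqrt t$. By \eqref{hold} applied to $v-c_0$, and \eqref{carl},
\begin{equation}\label{osc}
\osc_{Q_\sigma(z_0,t)}v\le C(\sigma/\sqrt t)^\alpha h_0B,\qquad \sigma\le\sqrt t/2 .
\end{equation}
This bounds the mean oscillation of $v(t)$ on intervals of radius $\sigma\le\sqrt t/2$. For larger radii use \eqref{carl} with $\rho=\max\{\sigma,\sqrt t\}$. Hence \eqref{h1} holds.

The Caccioppoli inequality, \eqref{osc} and \eqref{fq} give, for $\sigma\le\sqrt t/4$,
\begin{equation}\label{morrey}
\iint_{Q_\sigma(z_0,t)}(v_z^2+f^2)\le C\sigma(\sigma/\sqrt t)^{2\alpha}h_0^2B^2 .
\end{equation}
By \eqref{carl} and \eqref{fq}, this extends to all $\sigma\le\sqrt t$. Put $\sigma_n=2^{-n}\sqrt t$. Cover the strip $\sigma_{n+1}^2\le t-\tau<\sigma_n^2$ by the cylinders $Q_{\sigma_n}(z+i\sigma_n,t)$, $i\in\mathbb Z$. On the part of the $i$-th cylinder inside the strip, $\Gamma\le C\sigma_n^{-1}e^{-ci^2}$. Therefore
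\[
\Gamma*(v_z^2+f^2)(z,t)\le CB^2h(z)^2\sum_{n\ge0}\sum_{i\in\mathbb Z}2^{-2\alpha n}e^{-ci^2+2L|i|},
\]
which is \eqref{h2}.
\end{proof}

\section{Local existence and uniqueness}\label{sloc}
In this section $h$ is a weight with $\omega h\le H$. Constants may also depend on $H$ and the physical constants. To be able to restart the solution, we allow any initial value $a_0\approx1$ for $a$.

\subsection{A stability estimate}
Given $(a,\vartheta)$ on $\R\times(0,T)$, $T\le1$, consider
\begin{equation}\label{frozen}
\mathcal L_{\mu a}v=\omega^{-1}(\omega f)_z,\qquad \mathcal L_{\kappa a/c_v}\tilde\vartheta=S,\qquad \log\frac{\tilde a}{a_0}=-\int_0^t\omega av_z\,d\tau,
\end{equation}
with $f,G,S$ as in \eqref{fS} and $(v,\tilde\vartheta)|_{t=0}=(v_0,\vartheta_0)$. Set $\Phi=\int_0^tG\,d\tau$. Then
\begin{equation}\label{Phi}
\mu\log\frac{\tilde a}{a_0}=-\Phi+\int_0^t\omega f\,d\tau,\qquad \Phi_z=\omega(v-v_0).
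\end{equation}
We have $\|\Phi(t)\|_{2,\omega h}\le\sqrt T\|G\|_{2,\omega h}$. Combining this with the inequality $\|\Phi\|_\infty^2\le C\|\Phi\|_2\|\Phi\|_{H^1}$ on intervals of length $2$ gives
\begin{equation}\label{Phib}
\|\Phi\|_\infty\le CT^{1/4}\Big(\|G\|_{2,\omega h}+\sup_t\|v(t)-v_0\|_{2,h}\Big).
\end{equation}

For two pairs $(a_i,\vartheta_i)$, write $\delta$ for differences, and define
\begin{gather*}
\|u\|_*=\|u\|_{2,h^2}+\esssup_z\,h^{-2}\int_0^T|u|\,dt,\\
\Delta=\|\delta\log a\|_\infty+T^{-1/8}\|\delta\vartheta\|_* .
\end{gather*}
Define $\tilde\Delta$ in the same way from $(\tilde a_i,\tilde\vartheta_i)$.

\begin{lemma}\label{lstab}
Suppose that two solutions of \eqref{frozen} have the same initial data and satisfy
\[
\|\log a_i\|_\infty+\|\vartheta_i\|_{\infty,h^2}+\|\tilde\vartheta_i\|_{\infty,h^2}+\|\partial_zv_i\|_{2,h}+\|\partial_z\tilde\vartheta_i\|_{2,h^2}\le M_1 .
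\]
Then $\tilde\Delta\le C(M_1)T^{1/8}\Delta$.
\end{lemma}

\begin{proof}
Since $|\delta f|\le C(\omega|\delta\vartheta|+h\|\delta\log a\|_\infty)$, we have
\[
\|\delta f\|_{2,h}\le C\Delta,\qquad \int_0^T\omega|\delta f|\,dt\le CT^{1/8}\Delta .
\]
The function $\delta v$ is tempered because $\delta v_z$ is. It solves \eqref{lin} with $A=\mu a_1$, zero initial value, $S=0$, and $\mu\,\delta a\,\partial_zv_2+\delta f$ in place of $f$. By Lemma \ref{llin}(i),
\[
\sup_t\|\delta v(t)\|_{2,h}+\|\delta v_z\|_{2,h}+\|\delta G\|_{2,\omega h}+\|\delta S\|_{1,h^2}\le C\Delta .
\]
The versions of \eqref{Phi} and \eqref{Phib} for differences give $\|\delta\log\tilde a\|_\infty\le CT^{1/8}\Delta$.

Next write $\delta\tilde\vartheta=u_1+u_2$, where $u_1,u_2$ vanish initially and
\[
\mathcal L_{\kappa a_1/c_v}u_1=\omega^{-1}\Big(\omega\frac\kappa{c_v}\delta a\,\partial_z\tilde\vartheta_2\Big)_z,\qquad \mathcal L_{\kappa a_1/c_v}u_2=\delta S .
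\]
Lemma \ref{llin}(i) and the embedding $H^1\subset L^\infty$ give $\|u_1\|_*\le C\sqrt T\Delta$. By Lemma \ref{llin}(ii), $u_2=\Gamma*\delta S$. For any $k$, the kernel in \eqref{gauss} is at most $C_kg(z-\zeta,t-\tau)e^{-k|z-\zeta|}$, where $g$ is a Gaussian kernel with
\[
\|g\|_{L^2(\R\times(0,T))}\le CT^{1/4},\qquad \sup_z\int_0^Tg\,dt\le C\sqrt T.
\]
By the Minkowski inequality, $\|u_2\|_*\le CT^{1/4}\Delta$. The lemma follows.
\end{proof}

\subsection{Existence and uniqueness}
\begin{proposition}\label{ploc}
Suppose that $\|\log a_0\|_\infty+[v_0]_h\le M_0$ and $0\le\vartheta_0\le M_0h^2$. Then there is $T>0$, depending on the data only through $M_0$, such that \eqref{sys} has a solution on $[0,T]$ with $\vartheta\ge0$ and
\begin{multline}\label{class}
\|\log a\|_\infty+\|\vartheta\|_{\infty,h^2}+\|\vartheta_z\|_{2,h^2}+\|v_z\|_{2,h}\\
+\sup_t\big([v(t)]_h+\|v(t)-v_0\|_{2,h}\big)<\infty .
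\end{multline}
\end{proposition}

\begin{proof}
The set $\mathcal X$ of pairs $(a,\vartheta)$ with $|\log(a/a_0)|\le1$ and $|\vartheta|\le Mh^2$ is complete for the distance $\Delta$. On $\mathcal X$ we have $\|f\|_{q,h}\le CMT^{1/q}\le1$, provided $T$ is small in terms of $M$.

Since $|S|\le C(v_z^2+f^2)$, Proposition \ref{pheat} and Lemma \ref{llin}(iii) provide a solution of \eqref{frozen} for which the left side of \eqref{h1}, $\|\tilde\vartheta\|_{\infty,h^2}$ and $\|\tilde\vartheta_z\|_{2,h^2}$ are at most $C(M_0)$. This constant does not depend on $M$, and we take it as $M$. By \eqref{Phi} and \eqref{Phib}, $|\log(\tilde a/a_0)|\le CT^{1/4}\le1$ for small $T$. By Lemma \ref{lstab}, the map $(a,\vartheta)\mapsto(\tilde a,\tilde\vartheta)$ is a contraction of $\mathcal X$ for small $T$. Its fixed point solves \eqref{sys} and satisfies \eqref{class}.

Finally, since $\omega^2\vartheta$ is bounded,
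\begin{equation}\label{Slow}
S\ge-\frac{f^2}{4\mu c_va}\ge-C|\vartheta| .
\end{equation}
Testing the temperature equation with $\omega\min\{\vartheta,0\}e^{-k|z|}$ and using the Gronwall inequality gives $\vartheta\ge0$.
\end{proof}

\begin{proposition}\label{puniq}
Every solution in the sense of Definition \ref{def} satisfies
\begin{equation}\label{auto}
\|\vartheta\|_{\infty,r^2}+\|v_z\|_{2,r}+\|\vartheta_z\|_{2,r^2}<\infty .
\end{equation}
Two solutions with the same initial data coincide.
\end{proposition}

\begin{proof}
The first term is finite by definition. Given $j$, put $r_j=r|_{z=j}$. Apply \eqref{ent} with $k=\infty$, $\eps=r_j^2$, and a cut-off between $|z-j|\le1$ and $|z-j|\le2$. The right side is at most $C/r_j$. Since $\vartheta+\eps\approx r_j^2$ on the support of the cut-off, changing variables gives \eqref{auto}.

Thus Lemma \ref{lstab} applies to any two solutions, with $h=r$ and $(\tilde a_i,\tilde\vartheta_i)=(a_i,\vartheta_i)$. It gives $\Delta=0$, and then $\delta v=0$, on a short time interval. The argument can be repeated with a fixed time step.
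\end{proof}

\subsection{A continuation criterion}
Let the data be as in Theorem \ref{wp}, and take $h=r^{-b}$. Then $\omega h=r^{-1-b}$ is bounded. Let $T^*>0$ be the supremum of the times $T$ for which there is a solution on $[0,T]$ satisfying \eqref{class}. Propositions \ref{ploc} and \ref{puniq} prove Theorem \ref{wp} except for its last sentence. Put
\[
\Theta=\vartheta/r^2,\qquad\text{so that}\quad p=Rm\Theta/J .
\]

\begin{proposition}\label{pcont}
If $T^*<\infty$, then $\|\log J\|_\infty+\|\Theta\|_{2,1}=\infty$, the norms being taken over $\R\times(0,T^*)$.
\end{proposition}

\begin{proof}
Suppose that the sum is finite. Let $t_0=T^*-\delta$ with $\delta$ small, and let $t\in(t_0,T^*)$. Take all norms over $\R\times(t_0,t)$, and put $M=\|\vartheta\|_{\infty,h^2}<\infty$. Since $f^2\le C\Theta\vartheta\le CM\Theta h^2$,
\[
\|f\|_{q,h}^2\le CM\|\Theta\|_{7/4,1}\le CM\delta^{1/14}.
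\]
Proposition \ref{pheat} and Lemma \ref{llin}(ii), with initial time $t_0$, yield
\[
M+[v(t)]_h^2\le C\big(\|\vartheta(t_0)\|_{\infty,h^2}+[v(t_0)]_h^2\big)+C\delta^{1/14}M,
\]
where $C$ is independent of $\delta$ and $t$. For small $\delta$, the left side therefore stays bounded as $t\uparrow T^*$. Proposition \ref{ploc}, applied at a time close to $T^*$, extends the solution beyond $T^*$, a contradiction.
\end{proof}

\section{Global existence with far field vacuum}\label{sglo}
We now assume $\varrho_0\to0$ at infinity, so that $\omega\to0$ and $\omega h\to0$. We suppose $T^*<\infty$ and derive a contradiction. Integrals and means are again taken in $y$, unless $dz$ is written.

We use a small parameter $\eta\in(0,1)$, a smaller parameter $\eps\in(0,1)$ with $\eps T^*\le1/2$, and a large parameter $Y$, fixed in this order. Unless stated otherwise, constants depend only on $\mu,\kappa,R,c_v,K,T^*$.

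\subsection{Averages of the energy}
Let $v^\flat$ be continuous, affine in $z$ on each $[j,j+1]$, $j\in\mathbb Z$, and equal at $z=j$ to $\frac12\int_{j-1}^{j+1}v_0\,dz$. Since $[v_0]_h<\infty$, both $\|v^\flat_z\|_{\infty,h}$ and $\|v_0-v^\flat\|_{2,h}$ are finite. In particular $v^\flat_y\to0$ at infinity. Replacing $v^\flat_y$ by $0$ on a large bounded interval and integrating, we obtain a function $\bar v(y)$ with
\[
|\bar v_y|\le\eps,\qquad \bar v-v^\flat\in L^\infty(\R).
\]
Define $w=v-\bar v$, $w_0=v_0-\bar v$, $\beta(\Theta)=\Theta-\log(1+\Theta)$, and
\[
e=\frac12\varrho_0w^2+c_vm\beta(\Theta),\qquad d=\frac1J\Big(\frac{v_y^2}{1+\Theta}+\frac{r^2\Theta_y^2}{(1+\Theta)^2}\Big).
\]
We will often use
\begin{equation}\label{beta}
\frac{\Theta^2}{1+\Theta}\le2\beta(\Theta),\qquad \Theta\le1+2\beta(\Theta).
\end{equation}

Let $\ell(y)=Y+r(y)$, and let $I_y$ be the interval with center $y$ and radius $\ell(y)/10$. On $5I_y$ we have $\frac12\ell(y)\le\ell\le\frac32\ell(y)$. So $5I_y$ is covered by a bounded number of intervals $I_{y'}$ of comparable length. Set
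\[
N_0(t)=\sup_y\Big(e(t)+\int_0^td\,d\tau\Big)_{I_y}.
\]

\begin{lemma}\label{lN0}
The function $N_0$ is finite and continuous on $[0,T^*)$. If $Y$ is large enough, then $N_0(0)\le\eps$.
\end{lemma}

\begin{proof}
Put $F=e(t)+\int_0^td\,d\tau$, and let $T<T^*$. By \eqref{class}, $\omega\to0$ and $\omega h\to0$, we have
\begin{equation}\label{far}
\sup_{t\le T}\int_j^{j+1}F\,dz\to0\qquad\text{as }|j|\to\infty .
\end{equation}
Each cell $\{j<z<j+1\}$ has $y$-length comparable to the values of $r$ on it. Hence the cells that meet $I_y$ have total length at most $C\ell(y)$. It follows from \eqref{far} that $(F)_{I_y}\to0$ as $|y|\to\infty$, uniformly for $t\le T$. Since $(F)_{I_y}$ is continuous in $(y,t)$, the first claim follows.

At $t=0$, the cells with $|j|\ge j_0$ contribute at most $\eps/2$ to any $(F)_{I_y}$, if $j_0$ is large independently of $Y$. The other cells contribute at most $C(j_0,\eps)/Y$.
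\end{proof}

\subsection{Energy and virial inequalities}
Set
\begin{gather*}
\xi=\int_0^tw\,d\tau,\qquad \bar J=1+t\bar v_y\in[\tfrac12,\tfrac32],\qquad X=J/\bar J,\\
\Psi=X-1-\log X,\qquad \Pi=\Theta\Big(\frac1X-1\Big)_+,\\
\mathcal E=e+\Psi+\int_0^t(d+\Pi)\,d\tau,\qquad \mathcal F=wG+\kappa\frac\Theta{1+\Theta}\frac{\vartheta_y}J .
\end{gather*}
Note that $\xi_y=J-\bar J$. The function $\Phi=\int_0^tG\,d\tau$ satisfies
\begin{equation}\label{Phiy}
\Phi=\mu\log J-\int_0^tp\,d\tau,\qquad \Phi_y=\varrho_0(w-w_0).
\end{equation}
In particular it is continuous in $(y,t)$.

\begin{proposition}\label{penergy}
For each $t<T^*$ and almost all $y_-<y_+$,
\begin{multline}\label{energy}
\int_{y_-}^{y_+}\mathcal E(t)\,dy\le C\int_{y_-}^{y_+}\Big(\eps+e(0)+\int_0^t\mathcal E\,d\tau\Big)dy\\
+C\sum_\pm\int_0^t\big(|\mathcal F|+|G\xi|\big)(y_\pm,\tau)\,d\tau .
\end{multline}
\end{proposition}

\begin{proof}
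Multiplying \eqref{ev} by $w$ and \eqref{et} by $\beta'(\Theta)=\Theta/(1+\Theta)$ gives
\[
e_t+\frac{Gv_y}{1+\Theta}+\frac{\kappa\Theta_y\vartheta_y}{J(1+\Theta)^2}=\mathcal F_y+G\bar v_y .
\]
Here $JG=\mu v_y-Rm\Theta$ and $\vartheta_y=r^2\Theta_y+2rr'\Theta$. By the Cauchy inequality, $|r'|\le1$ and \eqref{beta},
\[
e_t+cd\le\mathcal F_y+G\bar v_y+\frac{C\Theta^2}{J(1+\Theta)}\le\mathcal F_y+G\bar v_y+C(e+\Pi).
\]
The time integral of $G\bar v_y$ is $\Phi\bar v_y$. We have $|\log J|\le C(1+\Psi)$ and $p\le C(1+e+\Pi)$. So \eqref{Phiy} gives
\begin{equation}\label{E1}
e(t)+c\int_0^td\le e(0)+\partial_y\int_0^t\mathcal F+C\eps+C\Psi(t)+C\int_0^t(e+\Pi).
\end{equation}

Multiplying \eqref{ev} by $\xi$ gives $(\varrho_0w\xi)_t=\varrho_0w^2+(G\xi)_y-G(J-\bar J)$. Since $G=\mu(\log J)_t-p$, a direct computation shows
\[
G(J-\bar J)=\mu(\bar J\Psi)_t+\mu\bar v_y\log X-Rm\Theta\Big(1-\frac1X\Big).
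\]
Therefore
\[
(\varrho_0w\xi+\mu\bar J\Psi)_t+Rm\Pi=\varrho_0w^2+(G\xi)_y-\mu\bar v_y\log X+Rm\Theta\Big(1-\frac1X\Big)_+ .
\]
The last term is at most $C(e+\Psi)$. This is clear if $\Theta\ge1$. If $\Theta\le1$, it follows from $\Theta(1-1/X)_+\le\Theta^2+\min\{1,(X-1)^2\}$. Hence
\begin{equation}\label{E2}
c\Psi(t)+c\int_0^t\Pi\le\varrho_0|w\xi|(t)+\partial_y\int_0^tG\xi+C\eps+C\int_0^t(e+\Psi).
\end{equation}

Add a large multiple $C_1$ of \eqref{E2} to \eqref{E1}, so that the terms $C\Psi(t)$ and $C\int_0^t\Pi$ are absorbed. Then use $C_1\varrho_0|w\xi|(t)\le\frac12e(t)+C\int_0^te$. By the identities above, $\int_0^t\mathcal F$ and $\int_0^tG\xi$ belong to $W^{1,1}_\loc$. We may therefore integrate over $(y_-,y_+)$, which gives \eqref{energy}.
\end{proof}

\subsection{The choice of the endpoints}
In this subsection we fix $t<T^*$ and assume that
\begin{equation}\label{boot}
N_0\le\eta\quad\text{on }[0,t].
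\end{equation}
We also fix $y_0$ and write $I=I_{y_0}$, $\ell=\ell(y_0)$. Put
\[
E(\tau)=\int_{5I}e\,dy,\qquad D(\tau)=\int_{5I}d\,dy,\qquad \nu(y)=e(y,0)+\int_0^t(e+d)\,d\tau .
\]
By \eqref{boot}, $E\le C\eta\ell$ and $\int_{5I}\nu\le C\eta\ell$. Null sets of points $y$ are discarded without comment.

Call $y$ \emph{quiet} if $\nu(y)\le2\sqrt\eta$. At a quiet point, $\int_0^t(1+\Theta)\,d\tau\le C$ by \eqref{beta}. Since $(\sqrt J)_t=v_y/(2\sqrt J)$,
\[
|\sqrt J-1|\le\frac12\Big(\int_0^td\Big)^{\frac12}\Big(\int_0^t(1+\Theta)\Big)^{\frac12}\le C\eta^{\frac14}\quad\text{on }[0,t].
\]
For small $\eta$, this and \eqref{Phiy} give
\begin{equation}\label{quiet}
\tfrac14\le J\le\tfrac94,\qquad|\Phi|\le C_0\qquad\text{on $[0,t]$, at every quiet point}.
\end{equation}

Let $\mathcal G$ be the set of points of $3I$ at which the uncentered Hardy--Littlewood maximal function of $\nu1_{5I}$ is at most $\sqrt\eta$. These points are quiet, by the Lebesgue differentiation theorem. For small $\eta$, the weak type $(1,1)$ inequality gives
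\begin{equation}\label{most}
|3I\setminus\mathcal G|\le C\sqrt\eta\,\ell\le\ell/10 .
\end{equation}
The next lemma shows that no void opens next to a point of $\mathcal G$.

\begin{lemma}\label{lvoid}
If $y_1\in\mathcal G$, $0<\sigma\le\ell/10$ and $\tau\le t$, then
\[
\int_{y_1}^{y_1+\sigma}J(y,\tau)\,dy\le C\sigma .
\]
\end{lemma}

\begin{proof}
The interval $(y_1,y_1+2\sigma)$ lies in $5I$, and the mean of $\nu$ over it is at most $\sqrt\eta$. So there is a quiet point $y_2\in(y_1+\sigma,y_1+2\sigma)$.

Choose a smooth function $F$ on $\R$ with $c\le F\le C$ and $|F'|+|F''|\le C$, such that $F(x)=e^{-x/\mu}$ for $|x|\le C_0$. Then $F_1:=F+\mu F'$ vanishes on $[-C_0,C_0]$. By \eqref{quiet}, $F_1(\Phi)=0$ at $y_1$ and at $y_2$, throughout $[0,t]$.

From $J_t=v_y$ and $J\Phi_t=\mu v_y-Rm\Theta$ we obtain
\[
(JF(\Phi))_t=v_yF_1(\Phi)-Rm\Theta F'(\Phi).
\]
Write $v_y=\bar v_y+w_y$ and integrate by parts. There are no boundary terms, and \eqref{Phiy} gives
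\[
\frac d{d\tau}\int_{y_1}^{y_2}JF(\Phi)=\int_{y_1}^{y_2}\Big(\bar v_yF_1(\Phi)-\varrho_0w(w-w_0)F_1'(\Phi)-Rm\Theta F'(\Phi)\Big).
\]
The integrand is at most $C(1+e+e(0))$. Hence $\int_{y_1}^{y_2}J\le C\int_{y_1}^{y_2}(1+\nu)\le C\sigma$.
\end{proof}

\begin{proposition}\label{pflux}
It holds that
\[
\frac1\ell\int_{\mathcal G}\int_0^t\big(|\mathcal F|+|G\xi|\big)\,d\tau dy\le C\int_0^t\big(\eta D+\eta^{-1}E\big)\,d\tau .
\]
\end{proposition}

\begin{proof}
Let $y_1\in\mathcal G$ and $r_1=r(y_1)\le3\ell/2$. For a.e. $\tau$, put
\[
\sigma=\min\{r_1/15,\ r_1^2/D(\tau)\},\qquad I'=(y_1,y_1+\sigma).
\]
On $I'$ we have $r\approx r_1$. By Lemma \ref{lvoid},
\[
\osc_{I'}\log(1+\Theta)\le\frac C{r_1}\Big(\int_{I'}J\Big)^{\frac12}D^{\frac12}\le C .
\]
Therefore $1+\Theta(y_1)\le C(1+\Theta)_{I'}\le C(1+E/\sigma)$. Since $E\le C\eta\ell$,
\begin{equation}\label{sup}
r^2(1+\Theta)\le C(r^2+rE+ED)\le C(\ell^2+\eta\ell D)\quad\text{on }\mathcal G .
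\end{equation}

On $\mathcal G$, \eqref{quiet} and \eqref{beta} give
\begin{gather*}
|w|\le Cr\sqrt e,\qquad \Theta\le C\sqrt{(1+\Theta)e},\qquad |G|\le C\sqrt{1+\Theta}\,(\sqrt d+\sqrt e),\\
\frac\Theta{1+\Theta}|\vartheta_y|\le Cr(\Theta\sqrt d+e).
\end{gather*}
Thus $|\mathcal F|\le Cr\sqrt{1+\Theta}\,\sqrt e\,(\sqrt d+\sqrt e)$. Using \eqref{sup}, and $E\le C\eta\ell$ once more, we get
\begin{align*}
\frac1\ell\int_{\mathcal G}|\mathcal F|\,dy&\le C\big(1+\sqrt{\eta D/\ell}\big)\sqrt E\,(\sqrt D+\sqrt E)\\
&\le C(\sqrt E+\eta\sqrt D)(\sqrt D+\sqrt E)\le C(\eta D+\eta^{-1}E).
\end{align*}

Finally, at a point of $\mathcal G$ we have $|\xi|\le C\ell(\int_0^te)^{1/2}$. Since $\int_0^t(1+\Theta)\le C$ there, also $\int_0^t|G|\le C(\int_0^t(d+e))^{1/2}$. Hence $\int_0^t|G\xi|\le C\ell\int_0^t(\eta d+\eta^{-1}e)$. Integrating over $\mathcal G$ completes the proof.
\end{proof}

\begin{proposition}\label{pN}
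The parameters $\eta,\eps,Y$ can be fixed so that $N_0\le\eta$ on $[0,T^*)$.
\end{proposition}

\begin{proof}
Let $N(t)=\sup_y(\mathcal E(t))_{I_y}\ge N_0(t)$. By \eqref{class} and Lemma \ref{lN0}, $N$ is bounded on compact subsets of $[0,T^*)$. Take $Y$ so large that $N_0(0)\le\eps$, and suppose that \eqref{boot} holds.

Each component of $3I\setminus I$ has length $\ell/5$. By \eqref{most}, at least half of it belongs to $\mathcal G$. By Proposition \ref{pflux} we can thus choose $y_-$ in the left component and $y_+$ in the right one so that \eqref{energy} holds, with its last term at most
\[
C\int_0^t(\eta D+\eta^{-1}E)\,d\tau\le C\ell\Big(\eta N(t)+\eta^{-1}\int_0^tN\,d\tau\Big).
\]
We have $I\subset(y_-,y_+)\subset3I$. Dividing \eqref{energy} by $\ell$ and taking the supremum over $y_0$ gives
\[
N(t)\le C\eps+C\eta N(t)+C\eta^{-1}\int_0^tN\,d\tau .
\]
Fix $\eta$ so small that \eqref{quiet} and \eqref{most} hold and $C\eta\le1/2$. The last inequality is also valid at all earlier times. By the Gronwall inequality, $N(t)\le C\eps e^{CT^*/\eta}$. Now fix $\eps<\eta$ so small that this bound is at most $\eta/2$, and then fix $Y$.

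We have shown that \eqref{boot} implies $N_0(t)\le\eta/2$. Since $N_0$ is continuous and $N_0(0)<\eta$, the proposition follows.
\end{proof}

\subsection{The control of $J$ and global existence}
\begin{proof}[End of the proof of Theorem \ref{wp}]
Constants may now depend on the fixed parameters and on $\|\varrho_0\|_\infty$. Since $r$ is bounded below, $\ell\approx r$. On each $I=I_y$ we thus have $r\approx|I|$ and $\varrho_0\le C|I|^{-2}$.

For any $t<T^*$, the interval $I$ contains a quiet point, by \eqref{most}. By \eqref{quiet}, \eqref{Phiy} and Proposition \ref{pN}, on $I$ we have
\[
|\Phi(t)|\le C_0+\Big(\int_I\varrho_0\Big)^{\frac12}\Big(\int_I\varrho_0(w-w_0)^2\Big)^{\frac12}\le C .
\]

The rest is the argument of Kazhikhov and Shelukhin \cite{KS}, carried out on each $I$. Since $(Je^{-\Phi/\mu})_t=\frac R\mu m\Theta e^{-\Phi/\mu}$,
\begin{equation}\label{KSf}
c\le J\le C\Big(1+\int_0^t\Theta\,d\tau\Big).
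\end{equation}
Proposition \ref{pN} gives $(\Theta)_I\le C$ and $\int_0^{T^*}(d)_I\,dt\le C$. Moreover,
\[
\osc_I\sqrt{1+\Theta}\le\frac C{|I|}\Big(\int_Id\Big)^{\frac12}\Big(\int_IJ(1+\Theta)\Big)^{\frac12},
\]
so that
\[
\|\Theta\|_{L^\infty(I)}\le C+C(d)_I\|J\|_{L^\infty(I)}.
\]
Inserting this in \eqref{KSf} and applying the Gronwall inequality, we obtain $J\le C$ and $\int_0^{T^*}\|\Theta\|_{L^\infty(I)}\,dt\le C$. Consequently $\int_0^{T^*}(\Theta^2)_I\,dt\le C$. All these bounds are uniform in $I$.

A $z$-interval of length $2$ is covered by a bounded number of the intervals $I_y$, and on each of them $dz\approx dy/|I_y|$. Hence $\|\log J\|_\infty+\|\Theta\|_{2,1}<\infty$ on $\R\times(0,T^*)$. This contradicts Proposition \ref{pcont}, so $T^*=\infty$.
\end{proof}

\section{Uniform bounds of the entropy}\label{sent}
Let $h=r^{1-\gamma}$. Since $\log J$ is bounded, lower and upper bounds for $s$ are equivalent to the corresponding bounds for $\log(\vartheta/h^2)$.

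\begin{proof}[Proof of Theorem \ref{one}]
(i) By \eqref{auto}, $\vartheta$ is a tempered solution of the last equation in \eqref{sys}, and $S$ is tempered in $L^1$. The pressure is bounded, so \eqref{Slow} holds, and
\[
\mathcal L_{\kappa a/c_v}(e^{Ct}\vartheta)=e^{Ct}(S+C\vartheta)\ge0 .
\]
Lemma \ref{llin}(ii) and the lower bound in \eqref{gauss} give, for $t\le\min\{T,1\}$,
\[
e^{Ct}\vartheta(z,t)\ge\frac c{\sqrt t}\int_{|\zeta-z|\le\sqrt t}\vartheta_0\,d\zeta\ge ch(z)^2 .
\]
Repeating this finitely many times reaches the time $T$.

(ii) The data satisfy the assumptions of Theorem \ref{wp} with $b=\gamma-1$. By uniqueness, the given solution coincides with the one constructed in Section \ref{sloc} for $t<\min\{T,T^*\}$. Its $\log J$ and $\Theta$ are bounded on $\R\times(0,T)$, so Proposition \ref{pcont} excludes $T^*\le T$. Thus \eqref{class} holds on $[0,T]$, and $\vartheta\le Ch^2$.
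\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{pD} and \ref{pV} show that (a) implies (c). If (c) holds, Theorem \ref{wp} with $b=\gamma-1$ gives a unique solution, which is global when $\varrho_0\to0$ at infinity. By Theorem \ref{one} it is entropy-bounded on every compact interval of existence. So (c) implies (a) in general, and (b) in the case of far field vacuum. Clearly (b) implies (a).
\end{proof}

\end{document}
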